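\documentclass{elsarticle}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newproof{proof}{Proof}
\newdefinition{ques}{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Sz}{Sz}
\newcommand{\POm}{\mathrm{P}\Omega}
\newcommand{\GamL}{\Gamma\mathrm{L}}
\newcommand{\PGamL}{\mathrm{P}\Gamma\mathrm{L}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\begin{frontmatter}
\title{The commuting graph determines the components\\ of a finite group}
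\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two results on what the commuting graph of a finite group determines.
\begin{enumerate}
\item If $G$ and $H$ are arbitrary finite groups with isomorphic commuting graphs, then their components correspond bijectively, and corresponding components have isomorphic simple quotients. In particular, the graph determines whether the solvable radical is trivial and, if it is, determines the socle.
\item There are arbitrarily large families of pairwise non-isomorphic almost simple groups with the same commuting graph.
\end{enumerate}
The first result extends to all finite groups the theorem of Solomon and Woldar that a simple group is determined by its commuting graph. The second shows that their conclusion about the isomorphism type already fails for extensions of a simple group by a group of prime order.
\end{abstract}
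\end{frontmatter}

\section{Introduction}

The \emph{commuting graph} $\Gamma(G)$ of a finite group $G$ has the elements of $G$ as vertices, two distinct elements being joined when they commute. It goes back to Brauer and Fowler \cite{BF}. One of the main problems about it, raised by Abdollahi, Akbari and Maimani \cite{AAM} (see also \cite[Problem 16.1]{Kou}), is to decide how much of the group can be recovered from the graph.

They conjectured that a non-abelian simple group can be recovered completely. After work on particular families (for example \cite{IJ,AS}), this was proved by Solomon and Woldar \cite{SW}. Beyond simple groups, the known results concern special families, such as the groups $\SL_2(q)$ \cite{Abd}. Arvind, Cameron, Ma and Maslova \cite{ACMM}, in their study of the recognition problem for commuting graphs, treat direct products of simple groups. They also give $p$-groups which have the same graph without being isoclinic, and ask what two groups with the same graph have in common. We consider the non-solvable side of their question.

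\begin{ques}\label{q1}
Which of the simple groups involved in an arbitrary finite group are determined by its commuting graph?
\end{ques}

In Part I we show that the graph determines all those which occur in the generalized Fitting subgroup as quotients of components (Theorem~\ref{main}). Thus, writing $E(G)$ for the product of the components of $G$, we have
\[
\Gamma(G)\cong\Gamma(H)\quad\Longrightarrow\quad E(G)/Z(E(G))\cong E(H)/Z(E(H))
\]
for all finite groups $G$ and $H$. Nothing is assumed about their centres or their solvable radicals. The proof depends on the Classification of Finite Simple Groups (CFSG), but it does not use \cite{SW}.

It follows that a group with the same graph as an almost simple group is almost simple, with the same socle and the same order. This suggests a second question.

\begin{ques}\label{q2}
Is every almost simple group determined by its commuting graph?
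\end{ques}

The answer is yes when the socle has cyclic outer automorphism group (Corollary~\ref{maincor}). In Part II we show that in general it is no (Theorem~\ref{examples}). Our smallest examples have the shape $\PSL_5(11^5).5$. Bian and Yang \cite{BY} have recently used extensions of projective special linear groups of a similar shape to give a negative answer to the corresponding question for complex group algebras.

We follow \cite{ACMM} in keeping the central elements as vertices. In \cite{AAM,SW} they are deleted, and then one must also prove that the two groups have the same order. Our results apply in that convention whenever the orders are equal.

We do not settle the question from \cite{AAM,Kou} of whether the graph determines solvability. Theorem~\ref{main} shows that a group with the same graph as a solvable group has no component, and neither has any centralizer in it. The following remains open.

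\begin{ques}
Does $\Gamma(G)$ determine the non-abelian composition factors of $G/E(G)$?
\end{ques}

\section{Preliminaries}

All groups are finite, and simple groups are non-abelian. A quasisimple group $L$ has \emph{type} $S$ if $L/Z(L)\cong S$; in this case $\Aut(L)$ embeds in $\Aut(S)$. A \emph{component} is a subnormal quasisimple subgroup. Distinct components commute, and the generalized Fitting subgroup $F(G)E(G)$ contains its centralizer \cite[Section 31]{Asch}. We use two consequences of CFSG without further comment: for a simple group $S$, the group $\Out(S)$ is solvable, and $S$ is $2$-generated, so that $|\Aut(S)|\le|S|^2$.

We call $G$ \emph{nearly simple of type $S$} if $G/Z(G)$ is almost simple with socle $S$. Equivalently, $G$ has a component $L$ of type $S$ with $C_G(L)=Z(G)$. Then $L=E(G)$ is the only quasisimple subgroup of type $S$ in $G$, and a subgroup normalized by $L$ either is central or contains $L$. This gives the following.

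\begin{lemma}\label{normalset}
Let $G$ be nearly simple. If $X\subseteq G$ is invariant under conjugation by $E(G)$ and $X\not\subseteq Z(G)$, then $C_G(X)=Z(G)$.
\end{lemma}

Let $\Gamma$ be a graph with vertex set $V$. A \emph{group on $\Gamma$} is a group with underlying set $V$ and commuting graph $\Gamma$. Two groups with isomorphic commuting graphs can be regarded as groups on the same graph. Conjugation in either group is then an automorphism of this graph.

For $X\subseteq V$, let $C(X)$ be the set of vertices equal or adjacent to every vertex of $X$, and put $X^*=C(C(X))$. Sets of the form $C(X)$ are called \emph{closed}. They are subgroups of every group on $\Gamma$. The set $X^*$ is the smallest closed set containing $X$, it satisfies $C(X^*)=C(X)$, and it is a clique if $X$ is a clique. We write $Z=C(V)$ for the common centre of the groups on $\Gamma$, and use bars for images modulo $Z$.

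\begin{lemma}\label{basic}
Let $G$ and $H$ be groups on $\Gamma$, and let $r$ and $s$ be distinct primes.
\begin{enumerate}
\item[(a)] The set $\Sigma_r=\{C(R):R\text{ a Sylow $r$-subgroup of }G\}$ depends only on $\Gamma$.
\item[(b)] $\bar G$ has an element of order $rs$ if and only if $\bar H$ has.
\item[(c)] $\bar G$ has a normal Sylow $s$-subgroup if and only if $\bar H$ has.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The members of $\Sigma_r$ are the maximal closed sets $B$ for which $|V|/|C(B)|$ is prime to $r$.

(b) Both conditions say that $rs$ divides $|B|/|Z|$ for some closed clique $B$.

(c) In either group, the number of elements of a closed clique $B$ whose order modulo $Z$ is a power of $s$ is $|Z|\cdot|B:Z|_s$. The maximal cliques cover $V$, and their intersections are closed cliques. By inclusion and exclusion, $\bar G$ and $\bar H$ have the same number of $s$-elements. A Sylow $s$-subgroup is normal precisely when this number is $|\bar G|_s$. \qed
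\end{proof}

\part{Recognising the components}

\section{The main theorem}

\begin{theorem}\label{main}
Let $G$ and $H$ be finite groups, and let $\varphi:\Gamma(G)\to\Gamma(H)$ be an isomorphism. There is a bijection $L\mapsto M$ from the components of $G$ to the components of $H$ such that
\[
L/Z(L)\cong M/Z(M)\qquad\text{and}\qquad\varphi(C_G(L))=C_H(M).
\]
\end{theorem}

\begin{cor}\label{maincor}
Suppose that $\Gamma(G)\cong\Gamma(H)$.
\begin{enumerate}
\item[(a)] $E(G)/Z(E(G))\cong E(H)/Z(E(H))$.
\item[(b)] If $G$ has trivial solvable radical, then so has $H$, and $\Soc(G)\cong\Soc(H)$.
\item[(c)] If $G=N$ or $G=\Aut(N)$, where $N$ is a direct product of simple groups, then $H\cong G$. The same holds if $G$ is almost simple and $\Out(\Soc(G))$ is cyclic.
\item[(d)] If $H$ is solvable, then $E(C_G(X))=1$ for every subset $X$ of $G$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) is immediate. The solvable radical of $G$ is trivial if and only if $C_G(E(G))=1$, and then $\Soc(G)=E(G)$; this gives (b). In (c), it follows that $H$ lies between $\Soc(G)$ and its automorphism group, and $G$ is the only such group of its order. For (d), apply the theorem to $C_G(X)$ and its image. \qed
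\end{proof}

We prove Theorem~\ref{main} by induction on the order. For the rest of Part I, $G$ and $H$ are groups on a graph $\Gamma$ with vertex set $V$, and \emph{the theorem is assumed for groups of order less than $|V|$}.

\section{Reduction to nearly simple groups}

By induction, whether a closed set $D\ne V$ is nearly simple of type $S$ depends only on the induced subgraph on $D$. Call $D$ an \emph{$S$-set} if it is minimal among the closed sets with this property. The $S$-sets are permuted by $\Aut(\Gamma)$.

\begin{lemma}\label{ssets}
The following hold in any group on $\Gamma$.
\begin{enumerate}
\item[(a)] If $D$ is an $S$-set, then $D=E(D)^*$, and so $C(D)=C(E(D))$.
\item[(b)] If $L$ is a component of type $S$, then $L^*$ is nearly simple and $E(L^*)=L$. If also $C(L)\ne Z$, then $L^*$ is an $S$-set.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be a quasisimple subgroup which is normalized by $L^*$. The centralizer of $L$ in $L^*$ is $L^*\cap C(L^*)=Z(L^*)$. So $L^*$ is nearly simple with $E(L^*)=L$.

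For (a), apply this to $L=E(D)$ and use the minimality of $D$. In (b), $L^*$ centralizes all the other components, so it normalizes $L$. A closed subset of $L^*$ which is nearly simple of type $S$ contains $L$, and hence equals $L^*$. Finally, $L^*\ne V$ if $C(L)\ne Z$. \qed
\end{proof}

\begin{prop}\label{reduction}
Let $L$ be a component of $G$ of type $S$ with $C(L)\ne Z$. Then $H$ has a component $M$ of type $S$ with $C(M)=C(L)$.
\end{prop}

\begin{proof}
Put $D=L^*$. Let $\alpha\in\Aut(\Gamma)$ and $D_1=\alpha(D)$. Then $D_1$ is an $S$-set, so $D_1=L_1^*$, where $L_1=E(D_1)$ is computed in $G$. We claim that $L_1=L$ or $[L,L_1]=1$.

\smallskip

\emph{Case 1: there is a vertex $x\in C(D)\cap C(D_1)$ outside $Z$.} The closed set $B=C(x)\ne V$ contains $D$ and $D_1$. Transporting the multiplication of $G$ by $\alpha$ gives another group on $\Gamma$. In this group $\alpha(L)$ is a component with centralizer $C(D_1)$, and so it is a component of $B$. By induction, the subgroup $B$ of $G$ has a component $L_2$ of type $S$ with $B\cap C(L_2)=B\cap C(D_1)$.

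By Lemma~\ref{ssets}(b), applied within $B$, the group $B\cap C(B\cap C(L_2))$ is nearly simple with component $L_2$. It contains $D_1$, and hence $L_1$. So $L_1=L_2$. Thus $L$ and $L_1$ are both components of $B$, and the claim follows.

\smallskip

\emph{Case 2: $C(D)\cap C(D_1)=Z$.} Let $k$ be the number of conjugates of $L$ in $G$, and put $c=|C(D):Z|=|C(D_1):Z|$. Since $C(D)$ contains the other conjugates of $L$, we have
\[
c\ge\max\{2,|S|^{k-1}\}>k.
\]
On the other hand,
\[
c\,|C(D)|=|C(D)C(D_1)|\le|G|\le k\,|\Aut(S)|\,|C(D)|.
\]
Hence $|S|^{k-1}\le k|S|^2$, and $k\le3$. So the perfect group $L_1$ normalizes $L$.

Suppose that $L_1$ does not centralize $L$. Since it has type $S$, it induces the whole of $\Inn(L)$ on $L$. An element of $C(L_1)$ which normalizes $L$ then centralizes $L$, and so lies in $C(D_1)\cap C(D)=Z$. This gives $c\le k$, a contradiction. The claim is proved.

\smallskip

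It follows that $D_1=D$ or $D_1\subseteq C(D)$. Let $\alpha$ run through the inner automorphisms of $H$. We find that $D$ is normal in its normal closure in $H$. So $M=E(D)$, now computed in $H$, is a component of $H$ of type $S$. By Lemma~\ref{ssets}(a), $C(M)=C(D)=C(L)$. \qed
\end{proof}

Distinct components have distinct centralizers. So Proposition~\ref{reduction}, used in both directions, proves Theorem~\ref{main} when neither group is nearly simple. It also has the following consequence.

\begin{cor}\label{dichotomy}
If $G$ is nearly simple, then either $H$ is nearly simple or $E(H)=1$.
\end{cor}

\section{Nearly simple groups}

In this section $G$ is nearly simple of type $S$. We put $L=E(G)$ and identify $S$ with the socle of $\bar G$. We have to show that $H$ is nearly simple of type $S$.

For most $S$ we find a geometry inside $\Gamma$ on which $\bar H$ acts faithfully. Recognising a group from a geometry of commuting root subgroups is a classical idea; see \cite{Tim}. Here the geometry must first be located in a graph which carries neither element orders nor conjugacy classes.

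\subsection{Normal subgroups of $H$}

Call a prime $r$ \emph{good} if the members of $\Sigma_r$ are different from $Z$.

\begin{lemma}\label{good}
\begin{enumerate}
\item[(a)] Suppose that $r$ divides $|S|$ but not $|Z(L)|$. Then $r$ is good. Moreover, if $X$ is the preimage in $G$ of an $r$-subgroup of $S$, then $C(X)$ is the preimage of $C_{\bar G}(\bar X)$.
\item[(b)] If $r$ is good, then $O_r(H)\le Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $R$ is a Sylow $r$-subgroup of $G$, then $Z(R)\cap L$ is non-trivial and meets $Z$ trivially. The second assertion holds because each $r$-element of $S$ has a unique preimage in $L$ which is an $r$-element.

(b) By Lemma~\ref{basic}(a), $O_r(H)$ centralizes every member of $\Sigma_r$. Apply Lemma~\ref{normalset} to their union. \qed
\end{proof}

\begin{lemma}\label{faithful}
Let $p$ be a good prime, and let $\Delta$ be a non-empty set of closed cliques $A\ne Z$ with $|A:Z|$ a power of $p$. Let $H_0$ be a normal subgroup of $H$ containing every member of $\Delta$. If $\Delta$ is invariant under conjugation by $L$ and by $H_0$, then the kernel of the action of $H_0$ on $\Delta$ is $Z$.
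\end{lemma}

\begin{proof}
We work in $H$. Let $N$ be the kernel. For $A\in\Delta$ write $A=A_pZ$, where $A_p$ is the Sylow $p$-subgroup of $A$. The groups $N$ and $A_p$ normalize each other, and $N$ is subnormal in $H$. So
\[
[N,A_p]\le N\cap A_p\le O_p(N)\le O_p(H)\le Z.
\]
Therefore $N/C_N(A)$ embeds in $\mathrm{Hom}(A_p,Z)$, and is a $p$-group. By Lemma~\ref{normalset}, the sets $C(A)$ intersect in $Z$, so $N/Z$ is a $p$-group. Hence $N=O_p(N)Z=Z$. \qed
\end{proof}

\subsection{Alternating groups}

\begin{prop}\label{alt}
If $S=A_m$ with $m\ge8$, then $H$ is nearly simple of type $S$.
\end{prop}

\begin{proof}
Here $|Z(L)|\le2$, so Lemma~\ref{good}(a) applies with $r=3$. Let $\Delta$ be the set of closed sets $A$ with
\[
|A:Z|=3\qquad\text{and}\qquad|V|/|C(A)|=m(m-1)(m-2)/3.
\]
A product of $j$ disjoint $3$-cycles has $m!/(3^jj!(m-3j)!)$ conjugates in $\bar G$, and this exceeds $m(m-1)(m-2)/3$ if $j\ge2$. Also, a $3$-cycle generates the centre of its centralizer. So $\Delta$ consists of the preimages of the subgroups generated by $3$-cycles.

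Thus $\Delta$ can be identified with the set of $3$-subsets of $\{1,\dots,m\}$, and two distinct members commute precisely when they are disjoint. This Kneser graph has automorphism group $S_m$ \cite[Section 7.8]{GR}. By Lemma~\ref{faithful}, $\bar H$ embeds in $S_m$, with index at most $2$. \qed
\end{proof}

\subsection{Sporadic groups and exceptional covers}

Let $\cE$ consist of the $26$ sporadic groups, the groups
\begin{gather*}
A_6,\ A_7,\ \PSL_3(4),\ \PSU_4(3),\ \PSU_6(2),\ \PSp_6(2),\ \POm_7(3),\\
\POm_8^+(2),\ \Sz(8),\ G_2(3),\ G_2(4),\ F_4(2),\ {}^2E_6(2),
\end{gather*}
which have exceptional Schur multipliers, and the groups ${}^2F_4(2)'$, $\PSp_4(4)$ and $F_4(4)$, which have trivial multipliers. For $S\in\cE$, both $\Out(S)$ and the multiplier are $\{2,3\}$-groups. The numerical information below can be found in \cite{Atlas}.

\begin{lemma}\label{congruence}
Suppose that $W=O_s(\bar H)$ has order $s^d>1$, and put $s^v=|\Aut(S)|_s$. Let $r\ne s$ be a prime dividing $|S|$, and let $e_r$ be the multiplicative order of $s$ modulo $r$. Suppose that $|C_{\Aut(S)}(g)|_s\le s^{c_r}$ for all $g\in\Aut(S)$ of order $r$. Then:
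\begin{enumerate}
\item[(a)] $d<v$;
\item[(b)] for every $r$-element $y\in H\setminus Z$, the number $|C_W(y)|$ divides $|C_{\bar G}(g)|$ for some $g\in\bar G$ of order $r$;
\item[(c)] $d=ke_r+c$ for some integers $k\ge1$ and $0\le c\le c_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{basic}(c).

(b) We have $W=O_s(H)Z/Z$, so by coprime action $|C_W(y)|$ divides $|C(y):Z|$. Since $r$ divides $|\{y\}^*:Z|$, some $y'\in\{y\}^*$ has image of order $r$ in $\bar G$. Now use $C(y)\subseteq C(y')$.

(c) The Sylow $r$-subgroups of $G$ generate a subgroup containing $L$, so the members of $\Sigma_r$ intersect in $Z$. Hence some $r$-element $y$ of $H$ does not centralize $O_s(H)$, and so does not centralize $W$. The index $|W:C_W(y)|$ is then greater than $1$ and congruent to $1$ modulo $r$. Apply (b). \qed
\end{proof}

\begin{prop}\label{sporadic}
If $S\in\cE$, then $H$ is nearly simple.
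\end{prop}

\begin{proof}
Suppose not. By Corollary~\ref{dichotomy}, $E(H)=1$. So $E(\bar H)=1$, and $F(\bar H)$ contains its centralizer in $\bar H$. Let $s$ be a prime with $W=O_s(\bar H)\ne1$, and use the notation of Lemma~\ref{congruence}. By Lemma~\ref{good}, either $s$ divides the order of the multiplier of $S$, or $(S,s)=(\Sz(8),3)$.

The prime $3$ is good when $S=\PSU_6(2)$. Indeed, if $\omega\in\F_4$ has order $3$, then $\mathrm{diag}(1,1,1,\omega,\omega,\omega)\in\SU_6(2)$ centralizes a Sylow $3$-subgroup of $\GU_6(2)$. So the corresponding $3$-element of $L$ centralizes a Sylow $3$-subgroup of $G$.

For the pairs $(S,s)$ in Table~\ref{t1} we have $e_r\ge v$, contrary to Lemma~\ref{congruence}. For those in Table~\ref{t2}, no $d<v$ satisfies Lemma~\ref{congruence}(c) for both of the primes shown.

\begin{table}[htbp]\centering
\caption{Cases excluded by one prime\label{t1}}
\vskip2mm
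\begin{tabular}{|c|c|c|l|}
\hline
$s$ & $r$ & $e_r$ & $S$, with $v$ in square brackets\\ \hline
2 & 5 & 4 & $A_7$ [4]\\
2 & 11 & 10 & $M_{12}$ [7], $M_{22}$ [8], $HS$ [10]\\
2 & 13 & 12 & $\Sz(8)$ [6], $\POm_7(3)$ [10]\\
2 & 29 & 28 & $Ru$ [14]\\ \hline
3 & 5 & 4 & $\Sz(8)$ [1], $A_6$ [2], $A_7$ [2], $M_{22}$ [2], $\PSL_3(4)$ [3], $O'N$ [4]\\
3 & 7 & 6 & $McL$ [6], $\PSU_4(3)$ [6], $G_2(3)$ [6]\\
3 & 19 & 18 & $J_3$ [5], ${}^2E_6(2)$ [10]\\
3 & 29 & 28 & $Fi_{24}'$ [16]\\ \hline
\end{tabular}
\end{table}

\begin{table}[htbp]\centering
\caption{Cases excluded by two primes\label{t2}}
\vskip2mm
\begin{tabular}{|c|c|c|ll|}
\hline
$S$ & $s$ & $v$ & \multicolumn{2}{c|}{$(r,e_r,c_r)$}\\ \hline
$Suz$ & 2 & 14 & $(11,10,1)$ & $(13,12,1)$\\
$Co_1$ & 2 & 21 & $(23,11,0)$ & $(13,12,2)$\\
$Fi_{22}$ & 2 & 18 & $(11,10,1)$ & $(13,12,1)$\\
$B$ & 2 & 41 & $(47,23,0)$ & $(31,5,0)$\\
$\PSp_6(2)$ & 2 & 9 & $(7,3,0)$ & $(5,4,1)$\\
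${}^2E_6(2)$ & 2 & 37 & $(19,18,1)$ & $(17,8,1)$\\ \hline
$Suz$ & 3 & 7 & $(11,5,0)$ & $(7,6,1)$\\
$Fi_{22}$ & 3 & 9 & $(11,5,0)$ & $(7,6,1)$\\
$\POm_7(3)$ & 3 & 9 & $(7,6,0)$ & $(5,4,1)$\\ \hline
\end{tabular}
\end{table}

This excludes $s=3$ altogether. So $W=F(\bar H)$ is a $2$-group, $\bar H/W$ acts faithfully on $W/\Phi(W)$, and $\bar H/W$ embeds in $\GL_d(2)$. Eight groups remain.

\smallskip

\emph{$S=J_2$ or $\PSU_4(3)$.} Here $d\le7$ or $d\le9$ respectively. But $5^2$ does not divide $|\GL_7(2)|$, and $3^6$ does not divide $|\GL_9(2)|$.

\smallskip

\emph{$S=\POm_8^+(2)$.} Here $d\le12$. As $\GL_{12}(2)$ has no element of order $25$, a Sylow $5$-subgroup of $\bar H$ is elementary abelian of order $25$. It has a $4$-dimensional irreducible summand in $W/\Phi(W)$, which is centralized by an element of order $5$. This contradicts Lemma~\ref{congruence}(b), since we may take $c_5=3$.

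\smallskip

\emph{$S=\PSU_6(2)$.} We have $v=16$, $e_{11}=10$ and $c_{11}\le1$, so $d\le11$. The $3$-part of $|\GL_n(2)|$ is $3^6=|S|_3$ for $n=10,11$, and is smaller for $n<10$. So $|\bar G:S|\le2$, the space $W/\Phi(W)$ has dimension $10$ or $11$, and $\bar H/W$ contains a Sylow $3$-subgroup of its general linear group. Hence $|C_W(y)|\ge2^8$ for some $3$-element $y\notin Z$. But the centralizer in $\bar G$ of an element of order $3$ has order not divisible by $2^8$.

\smallskip

\emph{$S=\PSL_3(4)$.} We have $v=8$ and may take $c_5=c_7=1$, so $d=4$. Then $\bar H/W$ is a subgroup of $\GL_4(2)\cong A_8$ of index $16/|\bar G:S|$. As $|\Out(S)|=12$, and $A_8$ has no subgroup of index $4$ or $16$, we get $|\bar G:S|=2$. Now $\bar H/W$ contains a Sylow $3$-subgroup of $\GL_4(2)$, so $|C_W(y)|=4$ for some $3$-element $y$. But the centralizer in $\bar G$ of an element of order $3$ has order dividing $18$.

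\smallskip

\emph{$S=A_6$, $G_2(4)$ or $F_4(2)$.} Here $v=5$, $13$ or $25$ respectively. In the first two cases use $e_5=4$ and $e_{13}=12$. In the third use $(r,e_r,c_r)=(13,12,1)$ and $(17,8,1)$. Each time we find $d=v-1$. So $4$ does not divide $|\bar H/W|$, and $\bar H$ is solvable. It therefore has a Hall subgroup of order $45$, $91$ or $221$, and all groups of these orders are abelian. Since $\Aut(S)$ has no element of order $15$, $91$ or $221$ respectively, this contradicts Lemma~\ref{basic}(b). \qed
\end{proof}

\subsection{Groups of Lie type: root subgroups}

Suppose now that $S$ is not in $\cE$ and is not an alternating group of degree at least $8$. We regard $A_5$, $\PSL_3(2)$ and $\PSU_4(2)$ as $\PSL_2(5)$, $\PSL_2(7)$ and $\PSp_4(3)$. We regard $G_2(2)'$ and ${}^2G_2(3)'$ as $\PSU_3(3)$ and $\PSL_2(8)$, and $\POm_{2m+1}(2^f)$ as $\PSp_{2m}(2^f)$. Then $S$ is a group of Lie type over $\F_q$, with $q=p^f$, and $p$ does not divide the order of its multiplier \cite[Section 6.1]{GLS}. So Lemma~\ref{good}(a) applies with $r=p$.

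Call $S$ \emph{special} if it is $\PSp_{2m}(2^f)$ with $m\ge2$, $F_4(2^f)$ or $G_2(3^f)$. Let $U$ be a Sylow $p$-subgroup of $S$. We collect some standard facts; see \cite[Chapters 2 and 3]{GLS}.

\begin{enumerate}
\item[(L1)] We have $C_{\Aut(S)}(U)=Z(U)$. If $S$ is not special, then $Z(U)=X_a$ is the centre of a root subgroup and has order $q$; we call its non-identity elements \emph{generic}. If $S$ is special, then $Z(U)=X_a\times X_b$ is the product of the root subgroups for the highest long root and the highest short root; we call the elements outside $X_a\cup X_b$ \emph{generic}.

\item[(L2)] If $X$ is $Z(U)$, $X_a$ or $X_b$, then $N_S(X)$ is a parabolic subgroup, in which $C_S(X)$ has index prime to $p$. The subgroups $N_S(X_a)$ and $N_S(X_b)$ are maximal, unless $S=\PSL_m(q)$ with $m\ge3$. By the Bruhat decomposition, $C_S(x)\le N_S(X)$ if $X=Z(U)$ and $x$ is generic, and also if $X\in\{X_a,X_b\}$ and $1\ne x\in X$. In particular, a generic element lies in only one conjugate of $Z(U)$.

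\item[(L3)] A Sylow $p$-subgroup of $\Aut(S)$ has the form $UQ$, where $Q$ consists of products of field and graph automorphisms and fixes a generic element. We have $|C_Q(X_a)|\le p$. The group induced by $Q$ on $Z(U)$ has order dividing $f$, or dividing $2f$ if $S$ is $\PSp_4(2^f)$ or $F_4(2^f)$. Since $S\notin\cE$, this order is less than $q$.

\item[(L4)] The conjugates of a generic element under a Cartan subgroup generate $Z(U)$, unless $S=\PSp_{2m}(2)$, in which case $\Out(S)=1$. (The Cartan subgroup induces all non-zero squares as scalars on $X_a$, and in the special case it induces all pairs of non-zero scalars on $X_a\times X_b$.)

\item[(L5)] For an element $w$ of the Weyl group put $q_w=|U:U\cap U^w|$. This is multiplicative along reduced expressions, and $q_w\ge q$ if $w\ne1$. Let $P\ge U$ be parabolic and $g\in PwP$, where $w$ has minimal length among the representatives of this double coset. Then $|P:P\cap P^g|_p=q_w$. (Indeed, each of the other Bruhat cells in $PwP$ is larger than that of $w$ by a positive power of $p$.)
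\end{enumerate}

For closed sets $X$ and $Y$, define
\[
d(X,Y)=|C(X):C(X)\cap C(Y)|_p.
\]
This function is preserved by $\Aut(\Gamma)$. The next lemma shows that it approximately measures distance in the building of $S$.

\begin{lemma}\label{distance}
Let $X$ and $Y$ be preimages in $G$ of $p$-subgroups of $S$. Suppose that $P$ and $P'$ are parabolic subgroups with $O^{p'}(P)\le C_S(\bar X)\le P$ and $O^{p'}(P')\le C_S(\bar Y)\le P'$. Then
\[
d(X,Y)=c\,|P:P\cap P'|_p,
\]
where $c$ divides $|C_{\bar G}(\bar X):C_S(\bar X)|_p$.
\end{lemma}

\begin{proof}
Put $J=C_{\bar G}(\bar X)$, $J_0=C_S(\bar X)$ and $K=J\cap C_{\bar G}(\bar Y)$. By Lemma~\ref{good}(a), $d(X,Y)$ is the $p$-part of
\[
|J:K|=|J:J_0K|\,|J_0:J_0\cap K|.
\]
The first factor divides $|J:J_0|$. The second has the same $p$-part as $|P:P\cap P'|$, because $O^{p'}(P)\cap O^{p'}(P')$ has index prime to $p$ in $P\cap P'$. \qed
\end{proof}

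Let $\cZ$ be the set of preimages in $G$ of the conjugates of $Z(U)$, and let $\Delta$ be the set of preimages of the $S$-conjugates of $X_a$. Thus $\Delta=\cZ$ unless $S$ is special.

\begin{lemma}\label{roots}
The members of $\cZ$ and $\Delta$ are closed cliques. The set $\cZ$ is invariant under $\Aut(\Gamma)$, and each member of $\Sigma_p$ lies in a unique member of $\cZ$. The stabilizer of $\Delta$ has index at most $2$ in $\Aut(\Gamma)$.
\end{lemma}

\begin{proof}
By (L1) and Lemma~\ref{good}(a), the members of $\cZ$ are closed cliques. Let $B=C(R)\in\Sigma_p$, where $\bar R\cap S=U$. Then $\bar B=C_{Z(U)}(\bar R)$, which contains a generic element by (L3). By (L2), $B$ lies in a unique member of $\cZ$, and
\[
C_S(Z(U))\le C_S(\bar B)\le N_S(Z(U)).
\]

Let $B'\in\Sigma_p$. If $B$ and $B'$ lie in different members of $\cZ$, then $d(B,B')\ge q$, by Lemma~\ref{distance} and (L5). Suppose that they lie in the same member. The group $C_{\bar G}(\bar B)$ normalizes $Z(U)$, and $d(B,B')$ divides the order of the group which it induces there. So $d(B,B')<q$, by (L3).

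Thus the graph determines the partition of $\Sigma_p$ according to the members of $\cZ$. By (L4), the members of $\cZ$ are the sets $Y^*$, where $Y$ is the union of a part of this partition. So $\cZ$ is invariant under $\Aut(\Gamma)$.

Suppose that $S$ is special. If $Z(U)\ne Z(U)^g$, then their intersection contains no generic element, so it lies in $X_a$ or in $X_b$. If it contains $1\ne x\in X_a$, then $U^g\le C_S(x)\le N_S(X_a)$, and so it equals $X_a$. This happens for every $g\in N_S(X_a)\setminus N_S(Z(U))$. The same holds for $X_b$.

Hence the intersections, other than $Z$, of two distinct members of $\cZ$ are exactly the preimages of the conjugates of $X_a$ and $X_b$. Join two of them when they lie in a common member of $\cZ$. The resulting graph is bipartite, with $\Delta$ as one part. It is connected, since $N_S(X_a)$ and $N_S(X_b)$ generate $S$. So $\Aut(\Gamma)$ preserves its bipartition. \qed
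\end{proof}

Let $H_0$ consist of the elements of $H$ which preserve $\Delta$ under conjugation. It has index at most $2$ in $H$, and $H_0=H$ unless $S$ is special. It contains each $A\in\Delta$, because conjugation by an element of $A$ fixes $A$. By Lemma~\ref{faithful}, \emph{$\bar H_0$ acts faithfully on $\Delta$.}

\subsection{Groups of Lie type of rank at least two}

Suppose that $S$ has BN-rank at least $2$. If $S$ is not $\PSL_m(q)$, then $N_S(X_a)$ is the maximal parabolic subgroup obtained by omitting one simple reflection $s$. So $\Delta$ can be identified with the set of vertices of type $s$ in the building of $S$. Two distinct such vertices are \emph{collinear} if they lie in adjacent chambers. We need the following standard result.

\begin{prop}\label{building}
In this situation, every automorphism of the collinearity graph on $\Delta$ is induced by an automorphism of $S$.
\end{prop}

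The building is Moufang and $S$ is generated by its root elations, so automorphisms of the building come from $\Aut(S)$ \cite{Tits,TW}. Proposition~\ref{building} therefore expresses the fact that the building can be recovered from the collinearity graph. We recall the dictionary, for which see \cite{Cohen,Shult}.
\begin{itemize}
\item In rank $2$, and for symplectic and unitary groups, the vertices of the building are the non-empty intersections of maximal cliques.
\item For $\POm_7(q)$ and $\POm_8^-(q)$, the maximal cliques and the members of $\Delta$ are the points and lines of the dual polar space, whose quads are the remaining vertices.
\item In the other cases the intersections of maximal cliques give the lines of a parapolar space, and hence its singular subspaces and symplecta. For orthogonal groups, the largest symplecta are the points of the polar space (in type $D_4$, the vertices of the three end types). For $F_4$, ${}^2E_6$ and $E_8$, every vertex is a singular subspace or a symplecton. For $E_6$ and $E_7$, the only further vertices are the convex closures of two symplecta meeting in a maximal singular subspace of each.
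\end{itemize}

\begin{prop}\label{highrank}
If $S$ has BN-rank at least $2$, then $H$ is nearly simple of type $S$.
\end{prop}

\begin{proof}
We first show that $\bar H_0$ embeds in $\Aut(S)$.

Let $S=\PSL_m(q)$. Then $\Delta$ can be identified with the set of incident point--hyperplane pairs. Two pairs $(x,h)$ and $(x',h')$ commute if and only if $x\le h'$ and $x'\le h$. So the maximal commuting subsets of $\Delta$ are the sets $\{(x,h):x\le Y\le h\}$, where $Y$ is a proper non-zero subspace. If $\dim Y=j$, this set has $(q^j-1)(q^{m-j}-1)/(q-1)^2$ elements. The smallest sets therefore correspond to the points and hyperplanes. Two of these meet precisely when they come from an incident point and hyperplane. So $\bar H_0$ acts faithfully on the point--hyperplane incidence graph, whose automorphism group is $\Aut(S)$.

For the other groups, let $A,A'\in\Delta$ be distinct, and let $w$ be the shortest representative of the double coset describing their relative position. By Lemma~\ref{distance}, (L3) and (L5),
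\[
q_w\le d(A,A')\le p\,q_w.
\]
The vertices are collinear if and only if $w=s$. Otherwise a reduced expression for $w$ begins and ends with $s$ and has length at least $3$, so that $q_w\ge q_s^2q>pq_s$. Hence $A$ and $A'$ are collinear if and only if $d(A,A')\le pq_s$. So $\bar H_0$ preserves collinearity, and Proposition~\ref{building} gives the embedding.

Since $|\bar H|=|\bar G|\ge|S|$, we now have
\[
|S:S\cap\bar H_0|\le|\Aut(S)|/|\bar H_0|\le|H:H_0|\,|\Out(S)|.
\]
Every proper subgroup of $S$ has index greater than $|\Out(S)|$, and greater than $2|\Out(S)|$ if $S$ is special \cite[Sections 5.1--5.3]{KL}. So $S\le\bar H_0$. Thus $H$ has a component of type $S$, and Corollary~\ref{dichotomy} completes the proof. \qed
\end{proof}

\subsection{Groups of Lie type of rank one}

Here the building is just a set, and we use multiple transitivity instead.

\begin{prop}\label{rankone}
If $S$ has BN-rank $1$, then $H$ is nearly simple of type $S$.
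\end{prop}

\begin{proof}
The group $S$ is $\PSL_2(q)$, $\Sz(q)$, $\PSU_3(q)$ or ${}^2G_2(q)$, and $|\Delta|=q^k+1$ with $k=1,2,3,3$ respectively. The group $\bar H$ acts faithfully on $\Delta=\cZ$. It is transitive, because it is transitive on $\Sigma_p$. The stabilizer of $A\in\Delta$ has the abelian normal subgroup $\bar A$ of order $q$.

Let $A'\ne A$ be another member of $\Delta$. Working in $H$, take a Sylow $p$-subgroup $R$ of $C(A)$, and let $R_0$ be the stabilizer of $A'$ in $R$. The number of members of $\Sigma_p$ inside $A'$ divides $|\Sigma_p|$, so it is prime to $p$. Hence $R_0$ normalizes one of them, say $B'$. Since $C(B')$ has index prime to $p$ in $H$, the group $R_0$ centralizes $B'$. By Lemma~\ref{distance},
\[
|R:R_0|\ge d(A,B')\ge|U|=|\Delta|-1.
\]
So $\bar H$ is $2$-transitive on $\Delta$.

Suppose that $\bar H$ has a regular normal subgroup, so that $q^k+1=r^n$ for a prime $r$. By Lemma~\ref{good}, $r$ divides $|Z(L)|$. Thus either $S=\PSU_3(q)$ and $r=3$, or $S=\PSL_2(q)$ and $r=2$. The first case is impossible, since $q^2-q+1$ exceeds $3$ and is not divisible by $9$. In the second case $q=2^n-1$ is prime, and $\bar A$ is a Singer cycle of $\GL_n(2)$. The point stabilizer normalizes it, so $q(q-1)/2\le qn$. This forces $q=7$, $\bar G=\PSL_2(7)$ and $\bar H=2^3{:}(7{:}3)$. Now $\bar H$ has an element of order $6$ and $\bar G$ has none, contrary to Lemma~\ref{basic}(b).

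So $\bar H$ is almost simple, and we use the list of such $2$-transitive groups \cite[Section 7.4]{Cam}. For $m\ge3$, the degree of $\PSL_m(t)$ on points is not one more than a prime power. Apart from the natural actions of the groups of rank $1$, the other actions in the list have almost simple point stabilizers. Hence the socle $T$ of $\bar H$ is $\PSL_2(t)$, $\Sz(t)$, $\PSU_3(t)$ or ${}^2G_2(t)'$, of degree $t^j+1$ with $j=1,2,3,3$ respectively.

In these groups a non-trivial abelian normal $p$-subgroup of a point stabilizer has order $t$, or possibly $t^2$ in the Ree case. We have $q^k=t^j$, which rules out $q=t^2$ with $j=3$. So $t=q$ and $j=k$. It remains to separate $\PSU_3(q)$ from ${}^2G_2(q)'$, where $q=3^f$. For this, note that
\[
|\PSU_3(q)|=(q+1)\,|{}^2G_2(q)|>|\Aut({}^2G_2(q)')|,
\]
whereas $|\bar G|=|\bar H|$. Hence $T\cong S$. \qed
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{main}}

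By CFSG and Propositions~\ref{alt}, \ref{highrank} and \ref{rankone}, we may assume that $S\in\cE$. By Proposition~\ref{sporadic}, $H$ is nearly simple, say of type $T$. If $T\notin\cE$, then the same three propositions, with $G$ and $H$ interchanged, give $S\cong T$, which is absurd. So $T\in\cE$.

Since $|\bar G|=|\bar H|$, the orders of $S$ and $T$ have the same $\{2,3\}'$-part. The only coincidences of this kind within $\cE$ occur in the lists
\begin{gather*}
(A_7,\PSL_3(4),\PSp_6(2),\PSU_4(3)),\quad(M_{22},\PSU_6(2)),\\
(\Sz(8),\POm_7(3)),\quad(J_2,\POm_8^+(2)),\quad(M_{11},M_{12}),\quad(M_{23},M_{24}),\\
(HS,McL),\quad(Suz,Fi_{22}),\quad(Co_3,Co_2).
\end{gather*}
In each list, every group is larger than the automorphism group of its predecessor. So $S\cong T$.

Thus $G$ and $H$ each have a single component, of type $S$ and with centralizer $Z$. This completes the induction. \qed

\part{Almost simple groups with the same graph}

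\section{The construction}

Let $\ell\ge5$ be a prime. By Dirichlet's theorem there is a prime $p$ with
\[
p\equiv1\pmod\ell\qquad\text{and}\qquad p\not\equiv1\pmod{\ell^2}.
\]
Put $K=\F_{p^\ell}$ and $S=\PSL_\ell(K)$. Let $\sigma$ be the Frobenius automorphism of $K$, and let $N:K^\times\to\F_p^\times$ be the norm. The group $\mu=\langle\zeta\rangle$ of $\ell$th roots of unity is the Sylow $\ell$-subgroup of $\F_p^\times$. We write $g_\ell$ for the $\ell$-part of an element $g$ of a finite group.

For a semilinear map $x=M\sigma^i\in\GamL_\ell(K)$, with $0\le i<\ell$, put
\[
i(x)=i\qquad\text{and}\qquad\delta(x)=N(\det M)_\ell.
\]
These give homomorphisms to $\mathbb{Z}_\ell$ and $\mu$ which are trivial on scalars. Together they identify $\PGamL_\ell(K)/S$ with $\mathbb{Z}_\ell\times\mu$. If $i(x)\ne0$, then $x^\ell$ is linear with determinant $N(\det M)$, so
\begin{equation}\label{det}
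\delta(x)=\det\bigl((x^\ell)_\ell\bigr).
\end{equation}
For $c$ prime to $\ell$, define
\[
G_c=\{x\in\PGamL_\ell(K):\delta(x)=\zeta^{c\,i(x)}\}.
\]
This is an almost simple group whose socle $S$ has index $\ell$.

\begin{theorem}\label{examples}
The groups $G_1,\dots,G_{(\ell-1)/2}$ are pairwise non-isomorphic, and their commuting graphs are all isomorphic.
\end{theorem}

These groups have trivial centre, so no two of them are isoclinic. The idea of the proof is that the elements outside $S$ fall into many classes with no edges between them, and each class can be twisted separately.

\begin{lemma}\label{outer}
Let $x\in G_c\setminus S$, and let $g\in S$ commute with $x$. Choose preimages $\hat x\in\GamL_\ell(K)$ and $\hat g\in\SL_\ell(K)$. Then:
\begin{enumerate}
\item[(a)] $\hat g$ commutes with $\hat x^\ell$;
\item[(b)] if $g$ is an $\ell$-element, then $g^\ell=1$.
\end{enumerate}
\end{lemma}

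\begin{proof}
We have $\hat x\hat g\hat x^{-1}=\lambda\hat g$ for a scalar $\lambda$. Taking determinants shows that $\lambda\in\mu$, so $\lambda$ is fixed by $\sigma$. Conjugating $\ell$ times gives (a).

For (b) we may take $\hat g$ to be an $\ell$-element, and so semisimple. Put $i=i(x)$. The $\ell$-parts of $p^i-1$ and $p^{i\ell}-1$ are $\ell$ and $\ell^2$ respectively. The map $\theta:\varepsilon\mapsto\lambda^{-1}\varepsilon^{p^i}$ permutes the eigenvalues of $\hat g$. It has $\ell$-power order on the cyclic $\ell$-group generated by $\mu$ and these eigenvalues. So either $\theta$ fixes every eigenvalue, or there are $\ell$ distinct eigenvalues and $\theta$ permutes them cyclically.

In the first case $\varepsilon^{p^i-1}=\lambda$ for each eigenvalue $\varepsilon$, so the ratio of any two eigenvalues lies in $\mu$. In the second case $\varepsilon=\theta^\ell(\varepsilon)=\varepsilon^{p^{i\ell}}$, so $\varepsilon^{\ell^2}=1$ and $\theta(\varepsilon)/\varepsilon\in\mu$. In both cases $\hat g^\ell$ is scalar. \qed
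\end{proof}

For $x\in G_c\setminus S$, the element $(x_\ell)^\ell$ lies in $S$ and commutes with $x$. By the lemma, its order divides $\ell$. So we may define
\[
\tau(x)=(x_\ell)^{\ell j},\qquad\text{where } j\cdot i(x)\equiv1\pmod\ell.
\]
For $t\in S$ with $t^\ell=1$, put $X_c(t)=\{x\in G_c\setminus S:\tau(x)=t\}$.

\begin{lemma}\label{classes}
If $x,y\in G_c\setminus S$ commute, then $\tau(x)=\tau(y)$.
\end{lemma}

\begin{proof}
Choose $e$ with $e\cdot i(x)\equiv i(y)\pmod\ell$. Then $y_\ell=(x_\ell)^eg$, where $g$ is an $\ell$-element of $S$ commuting with $x$. By Lemma~\ref{outer}(b), $(y_\ell)^\ell=(x_\ell)^{\ell e}$. \qed
\end{proof}

\section{Proof of Theorem~\ref{examples}}

Two almost simple groups with socle $S$ are isomorphic if and only if they are conjugate in $\Aut(S)$. The group $\Aut(S)$ is generated by $\PGamL_\ell(K)$, which normalizes each $G_c$, and the inverse-transpose automorphism, which maps $G_c$ to $G_{-c}$. So $G_c\cong G_{c'}$ if and only if $c'\equiv\pm c\pmod\ell$. This proves the first assertion.

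Now let $c$ and $m$ be prime to $\ell$. We construct an isomorphism $\psi:\Gamma(G_c)\to\Gamma(G_{mc})$ which is the identity on $S$.

\medskip

\emph{Step 1: an algebra attached to each class.} Fix $t$ with $X_c(t)\ne\emptyset$. Let $x\in X_c(t)$, with preimage $\hat x$, and put $i=i(x)$. The element $(\hat x^\ell)_\ell$ has a unique $i$th root in the cyclic $\ell$-group which it generates. By (\ref{det}), this root is a preimage of $t$ in $\GL_\ell(K)$ with determinant $\zeta^c$. Any two such preimages differ by an element of $\mu$. Fix one of them, $\hat t$; it is an $\ell$-element. Then, for every $x\in X_c(t)$ and every choice of $\hat x$,
\begin{equation}\label{lift}
(\hat x^\ell)_\ell\in\mu\,\hat t^{\,i(x)}.
\end{equation}
In particular, $\hat x$ commutes with $\hat t$.

Let $\mathcal{A}=K[\hat t\,]$, a commutative semisimple algebra of matrices. Conjugation by $\hat x$ fixes $\hat t$ and acts on $K$ as $\sigma^{i(x)}$. So $\mathcal{A}$ has an automorphism $\alpha$ of order $\ell$ which fixes $\hat t$ and induces $\sigma$ on $K$, and
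\[
\hat xb\hat x^{-1}=\alpha^{i(x)}(b)\qquad\text{for all }b\in\mathcal{A},\ x\in X_c(t).
\]
The fixed ring $\mathcal{A}_0$ of $\alpha$ is a direct product of finite fields, and $\mathcal{A}=K\otimes_{\F_p}\mathcal{A}_0$. Hence the norm $\mathcal{A}^\times\to\mathcal{A}_0^\times$ is surjective. Choose $a\in\mathcal{A}^\times$ of norm $\hat t^{\,m-1}$, and put
\[
a_n=a\,\alpha(a)\cdots\alpha^{n-1}(a)\qquad(n\ge1).
\]
Then $a_i\,\alpha^i(a_j)=a_{i+j}$ and $a_\ell=\hat t^{\,m-1}$. For $x\in X_c(t)$, let $\psi(x)$ be the image of $a_{i(x)}\hat x$ in $\PGamL_\ell(K)$.

\medskip

\emph{Step 2: $\psi$ is a bijection.} With $i=i(x)$, we have
\[
(a_i\hat x)^\ell=a_{i\ell}\,\hat x^\ell=\hat t^{\,(m-1)i}\hat x^\ell.
\]
By (\ref{lift}), the $\ell$-part of this element lies in $\mu\,\hat t^{\,mi}$. By (\ref{det}), $\psi(x)\in X_{mc}(t^m)$.

For the class $X_{mc}(t^m)$ we may use the preimage $\hat t^{\,m}$, which gives the same $\mathcal{A}$ and $\alpha$. The same calculation shows that multiplication by $a_i^{-1}$ maps this class back into $X_c(t)$. So $\psi$ maps $X_c(t)$ bijectively onto $X_{mc}(t^m)$. Interchanging the two groups, we see that $X_{mc}(t^m)$ is empty whenever $X_c(t)$ is. Hence $\psi$ is a bijection from $G_c$ to $G_{mc}$.

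\medskip

\emph{Step 3: $\psi$ preserves adjacency and non-adjacency.} This is clear for two elements of $S$. For elements of two different classes $X_c(t)$, it follows from Lemma~\ref{classes}.

Let $x,y\in X_c(t)$, with $i=i(x)$ and $j=i(y)$. Then
\[
(a_i\hat x)(a_j\hat y)=a_{i+j}\,\hat x\hat y\qquad\text{and}\qquad(a_j\hat y)(a_i\hat x)=a_{i+j}\,\hat y\hat x.
\]
So $\psi(x)$ and $\psi(y)$ commute if and only if $x$ and $y$ do.

Finally, let $g\in S$ and $x\in X_c(t)$, and suppose that $g$ commutes with one of $x$ and $\psi(x)$. By Lemma~\ref{outer}(a), $\hat g$ commutes with $\hat t^{\,i(x)}$ or with $\hat t^{\,m\,i(x)}$. Each of these generates $\langle\hat t\,\rangle$, so $\hat g$ centralizes $\mathcal{A}$. In particular it commutes with $a_{i(x)}$, and so $g$ commutes with both $x$ and $\psi(x)$.

Thus $\psi$ is an isomorphism of graphs. \qed

\end{document}
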